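\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\lm}{\mathbb L^2(K)}
\newcommand{\ma}{\measuredangle}
\newcommand{\tma}{\tilde{\measuredangle}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}

\title{A short proof of the length estimate for timelike curves of finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

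\begin{abstract}
We give a short proof of the sharp lower bound, due to Er\"os, Rott and Xu, for the length of a timelike curve of given total curvature in a Lorentzian pre-length space with an upper curvature bound. The argument needs no majorisation theorem and treats all signs of the bound at once: it uses triangle comparison, the Law of Cosines and one derivative. As a by-product, we extend the description of the equality case from poly-segments to arbitrary timelike curves.
\end{abstract}

\tableofcontents

\section{Introduction}

Lorentzian length spaces \cite{KS18} make comparison geometry available for spacetimes without a differentiable structure. Their time separation $\ell$ obeys the reverse triangle inequality, so a detour shortens a timelike curve, and one may ask how much turning is needed to lose a given amount of length. Er\"os, Rott and Xu \cite{ERX26} found the sharp answer under an upper curvature bound. In this note we derive their theorem directly from the definition of that bound.

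On the metric side, total curvature was studied through inscribed polygons in \cite{Mil50} and carried over to spaces with upper curvature bounds in \cite{AB98}. The corresponding length estimate in CAT($k$) spaces is due to Maneesawarng and Lenbury \cite{ML03}, and rests on Reshetnyak's Majorisation Theorem \cite{Res68}.

The proof in \cite{ERX26}, the only earlier one we know of, starts from the Lorentzian Majorisation Theorem of Beran and Rott \cite{BR25}, which replaces a poly-segment by a convex one in the model space $\lm$. Vertices are then removed by a length-preserving deformation, analysed according to the sign of $K$. For $K>0$ this only works for short sides, and a further estimate for three segments is required. Finally, one optimises among bi-segments.

None of these steps is needed here. At each vertex, we imagine going straight on in $\lm$ for the remaining length, and we record the angle of the isosceles bi-segment with the resulting chord and the original length. A single differentiation shows that this number grows by at most the angle through which the curve turns. Summing over the vertices gives both the estimate and its equality case.

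Two ingredients are classical. The fan of comparison triangles based at one point, and the gluing argument in Lemma \ref{lem:turn}, go back to Alexandrov, see \cite{AKP24}. Varying one angle of a hinge and following its chord is familiar from the arm lemma of Cauchy and the comparison theorem of Schur, see \cite{GS26} for a recent quantitative version. What we add is the quantity to be followed, which makes convexity unnecessary.

We prove the following statement, which is \cite[Theorem 1.1]{ERX26} without the assumption of strong causality.

\begin{theorem}[Length estimate of Er\"os, Rott and Xu]
\label{thm:main}
Let $K\in\R$, and let $U$ be a $(\leq K)$-comparison neighbourhood in a regular Lorentzian pre-length space. Suppose that $\gamma$ is a timelike curve in $U$ from $x$ to $y$, with $r:=\ell(x,y)<D_K$ and $\kappa:=\TC(\gamma)<+\infty$. Then
\begin{equation}
\label{eq:main}
L(\gamma)\geq\mathcal L(K,r,\kappa):=
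\begin{cases}
\dfrac{2}{\sqrt K}\arcsin\left(\dfrac{\sin(\sqrt K r/2)}{\cosh(\kappa/2)}\right), & K>0,\\[2ex]
\dfrac{r}{\cosh(\kappa/2)}, & K=0,\\[2ex]
\dfrac{2}{\sqrt{-K}}\arsinh\left(\dfrac{\sinh(\sqrt{-K}r/2)}{\cosh(\kappa/2)}\right), & K<0.
\end{cases}
\end{equation}
A poly-segment $\gamma$ for which equality holds is a timelike geodesic if $\kappa=0$. If $\kappa>0$, it is the image, under an $\ell$-length-preserving map, of an isosceles timelike bi-segment in $\lm$ of total curvature $\kappa$.
\end{theorem}

\section{Preliminaries}

We follow the conventions of \cite{ERX26}, and refer to \cite{KS18,BS23,BKR24} for background.

A \emph{Lorentzian pre-length space} is a metric space $X$ carrying a preorder $\leq$, a transitive relation $\ll$ contained in it, and a function $\ell\colon X\times X\to[0,+\infty]$. This function is positive exactly on the pairs $x\ll y$, and $\ell(x,z)\geq\ell(x,y)+\ell(y,z)$ for $x\leq y\leq z$. A continuous curve $\gamma$ is \emph{causal}, respectively \emph{timelike}, if $s<t$ implies $\gamma(s)\leq\gamma(t)$, respectively $\gamma(s)\ll\gamma(t)$. Its \emph{length} $L(\gamma)$ is the infimum of the sums $\sum_i\ell(\gamma(t_{i-1}),\gamma(t_i))$ over all partitions. Refinement does not increase these sums, so length is additive under concatenation.

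A causal curve from $x$ to $y$ of length $\ell(x,y)$ is a \emph{(maximising) geodesic} or \emph{segment}, written $[x,y]$. The space is \emph{regular} if all segments of positive length are timelike.

The model space $\lm$ is the Minkowski plane for $K=0$, and the suitably scaled universal cover of two-dimensional anti-de Sitter space for $K>0$ and of de Sitter space for $K<0$. This sign convention is opposite to the one in \cite{BS23}. Put $D_K=\pi/\sqrt K$ for $K>0$ and $D_K=+\infty$ otherwise. Each point of $\lm$ is the origin of a \emph{projective chart}, in which geodesics are straight lines and the metric at the origin is $\mathrm{diag}(1,-1)$. For $K\neq0$, this is the central projection of the quadric onto its tangent plane.

A \emph{timelike triangle} $\Delta(x,y,z)$ consists of points $x\ll y\ll z$ and three segments joining them. If $\ell(x,z)<D_K$, it has a \emph{comparison triangle} $\Delta(\bar x,\bar y,\bar z)$ in $\lm$ with the same side lengths, possibly degenerate and unique up to isometry \cite[Lemma 2.1]{AB08}. Its hyperbolic angles are the \emph{comparison angles} $\tma_x(y,z)$, $\tma_y(x,z)$ and $\tma_z(x,y)$. Here the hyperbolic angle between unit timelike vectors $v,w$ is $\arcosh|g(v,w)|$, which is unchanged if one of them is reversed. The \emph{comparison point} $\bar p$ of a point $p$ on a side divides the corresponding side into the same two lengths.

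\begin{definition}[Comparison neighbourhoods]
\label{def:comparison}
A \emph{$(\leq K)$-comparison neighbourhood} is an open set $U\subseteq X$ with the following properties.
\begin{enumerate}
\item[(i)] The set of pairs in $U\times U$ with $\ell<D_K$ is open, and $\ell$ is continuous on it.
\item[(ii)] Each such pair with $\ell>0$ is joined by a segment in $U$.
\item[(iii)] Any two points $p,q$ on the sides of a timelike triangle $\Delta(x,y,z)$ in $U$ with $\ell(x,z)<D_K$ satisfy $\ell(p,q)\geq\ell(\bar p,\bar q)$.
\end{enumerate}
\end{definition}

From now on, $X$ is regular and $U$ is such a neighbourhood. By (i), every point on a side of a comparison triangle is a comparison point. We need the angles of \cite{BS23} only between consecutive timelike segments $[q,p]$ and $[p,z]$, where they are given by
\begin{equation}
\label{eq:angle}
\ma_p(q,z):=\limsup_{q',z'\to p}\tma_p(q',z'),\qquad q'\in[q,p]\setminus\{p\},\quad z'\in[p,z]\setminus\{p\}.
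\end{equation}

Finally, we write the Law of Cosines in a form that covers all $K$. Set
\[
S(t):=
\begin{cases}
\sin^2(\sqrt K\,t/2), & K>0,\\
t^2/4, & K=0,\\
\sinh^2(\sqrt{-K}\,t/2), & K<0.
\end{cases}
\]
This function is even and real analytic, vanishes at $0$, and is strictly increasing on $[0,D_K)$. For all real $a,b,\psi$, define
\[
H(a,b,\psi):=S(a+b)+\bigl(S(a+b)-S(a-b)\bigr)\sinh^2(\psi/2).
\]

\begin{proposition}[{Law of Cosines, cf.\ \cite[Lemma 2.4]{BS23}}]
Let $p\ll q\ll z$ in $\lm$, with $a=\ell(p,q)$, $b=\ell(q,z)$ and $c=\ell(p,z)<D_K$, and let $\psi$ be the hyperbolic angle at $q$. Then
\begin{equation}
\label{eq:loc}
S(c)=H(a,b,\psi).
\end{equation}
In particular, for fixed $a$ and $b$, the angle $\psi$ is a strictly increasing function of $c$.
\end{proposition}

For $K=1$, for instance, this is the usual formula $\cos c=\cos a\cos b-\cosh\psi\sin a\sin b$ written with half-angles. Taking $a=b=l/2$ shows that, for $0<l\leq r<D_K$, the triangle with sides $l/2$, $l/2$ and $r$ has the angle
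\begin{equation}
\label{eq:Theta}
\Theta(r,l):=2\arcosh\sqrt{S(r)/S(l)}
\end{equation}
at its middle vertex. Moreover, since $0\leq L(\gamma)\leq r$, the estimate \eqref{eq:main} is equivalent to
\begin{equation}
\label{eq:mainS}
S(r)\leq\cosh^2(\kappa/2)\,S\bigl(L(\gamma)\bigr),
\end{equation}
with the same cases of equality.

\section{Total curvature and comparison angles}

In this section, we recall the total curvature from \cite{ERX26}, note three direct consequences of its definition, and bound the angle at a vertex from below.

\begin{definition}[Poly-segments and total curvature]
A \emph{(timelike) poly-segment} $\sigma$ is a concatenation of timelike segments $[p_0,p_1],\dots,[p_{n-1},p_n]$. For $n=2$ it is a \emph{bi-segment}, called \emph{isosceles} if its two segments are equally long. Its \emph{total rotation} is
\[
\kappa^*(\sigma):=\sum_{i=1}^{n-1}\ma_{p_i}(p_{i-1},p_{i+1}).
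\]
It is \emph{inscribed} in a timelike curve $\gamma$ if $p_i=\gamma(t_i)$ for a partition $t_0<\dots<t_n$ of the domain of $\gamma$, whose mesh-size we denote by $|\sigma|$. The \emph{total curvature} of $\gamma$ is $\TC(\gamma):=\limsup_{|\sigma|\to0}\kappa^*(\sigma)$, taken over inscribed poly-segments.
\end{definition}

\begin{lemma}[Inscribed poly-segments]
\label{lem:inscribed}
Let $\gamma$ be a timelike curve in $U$ whose endpoints have time separation less than $D_K$.
\begin{enumerate}
\item[(i)] There are poly-segments $\sigma_k$ in $U$, inscribed in $\gamma$, such that $L(\sigma_k)\to L(\gamma)$ and $\limsup_k\kappa^*(\sigma_k)\leq\TC(\gamma)$. A given point of $\gamma$ may be required to be a vertex of every $\sigma_k$.
\item[(ii)] If $\gamma$ is a poly-segment, then $\kappa^*(\gamma)\leq\TC(\gamma)$.
\end{enumerate}
Furthermore, the total curvature of a bi-segment in $\lm$ is the angle at its corner.
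\end{lemma}

\begin{proof}
For (i), choose partitions whose sums tend to $L(\gamma)$. This remains true if we refine them so that they contain the given point and their mesh-sizes tend to zero. Now join consecutive points by segments in $U$, which are timelike by regularity.

For (ii), subdivide the segments of $\gamma$ arbitrarily finely. The old angles are unchanged, and the new ones vanish.

For the last claim, use a projective chart at the corner. A fine inscribed poly-segment either passes through the corner, or cuts it off by one short segment whose direction lies between those of the two sides. In the latter case, the two resulting angles add up to the angle at the corner when measured with the metric at the origin. The error tends to zero with the mesh-size, by continuity of the metric.
\end{proof}

The next lemma is the only place where Definition \ref{def:comparison}(iii) is used. It combines angle comparison with a triangle inequality for angles, cf.\ \cite{BS23,BKR24}, but is just as quickly proved from scratch. We use the convention $\tma_p(q,q):=0$.

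\begin{lemma}[Turning at a vertex]
\label{lem:turn}
Let $[q,p]$ and $[p,z]$ be timelike segments in $U$. Let $x\in U$ satisfy $\ell(x,z)<D_K$ and either $x\ll q$ or $x=q$. Then
\[
\tma_p(x,z)-\tma_p(x,q)\leq\ma_p(q,z).
\]
\end{lemma}

\begin{proof}
Write $\psi^-=\tma_p(x,q)$ and $\psi^+=\tma_p(x,z)$. We may assume $\psi^+>\psi^-$. Join $x$ to $q$, $p$ and $z$ by segments in $U$. If $\psi^-=0$, then $\ell(x,p)=\ell(x,q)+\ell(q,p)$, and we choose $[x,p]$ to be $[x,q]$ followed by $[q,p]$.

Draw the comparison triangles of $\Delta(x,q,p)$ and $\Delta(x,p,z)$ on opposite sides of their common side $[\bar x,\bar p]$. The first one reduces to that side if $\psi^-=0$. In a suitable projective chart at $\bar p$, the segments from $\bar p$ to $\bar x$, $\bar q$ and $\bar z$ have the directions
\[
v_x=(-1,0),\qquad v_q=-(\cosh\psi^-,\sinh\psi^-),\qquad v_z=(\cosh\psi^+,\sinh\psi^+).
\]
Hence $\ma_{\bar p}(\bar q,\bar z)=\psi^+-\psi^-$, and
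\[
\sinh(\psi^+-\psi^-)\,v_x=\sinh(\psi^+)\,v_q+\sinh(\psi^-)\,v_z.
\]
So if $q'\in[q,p]$ and $z'\in[p,z]$ are close to $p$ and different from it, the timelike segment $[\bar q',\bar z']$ meets $[\bar x,\bar p]$ in the comparison point $\bar x'$ of some $x'\in[x,p]$. If $\psi^->0$, then $\bar q'\ll\bar x'\ll\bar z'$, and triangle comparison gives $q'\ll x'\ll z'$. If $\psi^-=0$, then $x'=q'$. In either case, the reverse triangle inequality and triangle comparison yield
\[
\ell(q',z')\geq\ell(q',x')+\ell(x',z')\geq\ell(\bar q',\bar x')+\ell(\bar x',\bar z')=\ell(\bar q',\bar z').
\]
By the Law of Cosines, $\tma_p(q',z')\geq\ma_{\bar p}(\bar q',\bar z')=\psi^+-\psi^-$. Now let $q',z'\to p$ as in \eqref{eq:angle}.
\end{proof}

\section{Length estimate and rigidity}

We first prove the estimate for poly-segments and then pass to the limit. The key point is that, when a hinge is bent, the angle of the associated isosceles bi-segment grows no faster than the angle of the hinge itself.

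\begin{lemma}[Bending a hinge]
\label{lem:hinge}
Let $a,b>0$ and $0<l\leq a+b<D_K$. The continuous function
\[
\omega(\psi):=2\arcosh\sqrt{H(a,b,\psi)/S(l)},\qquad\psi\geq0,
\]
satisfies $0<\omega'(\psi)\leq1$ for all $\psi>0$. The upper bound is strict unless $a=b=l/2$.
\end{lemma}

\begin{proof}
Put $Q:=S(a+b)-S(a-b)>0$ and $H:=H(a,b,\psi)\geq S(l)$. By definition,
\begin{align*}
S(l)\cosh^2(\omega/2)&=H=Q\cosh^2(\psi/2)+S(a-b),\\
S(l)\sinh^2(\omega/2)&=H-S(l)=Q\sinh^2(\psi/2)+S(a+b)-S(l).
\end{align*}
For $\psi>0$ we have $\omega>0$, and differentiating gives
\[
S(l)\cosh(\omega/2)\sinh(\omega/2)\,\omega'=Q\cosh(\psi/2)\sinh(\psi/2).
\]
Thus $\omega'>0$, and squaring yields
\begin{equation}
\label{eq:derivative}
(\omega')^2=\left(1-\frac{S(a-b)}{H}\right)\left(1-\frac{S(a+b)-S(l)}{H-S(l)}\right).
\end{equation}
Both factors lie in $(0,1]$. The first equals $1$ only if $a=b$, and the second only if $a+b=l$.
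\end{proof}

\begin{proposition}[Estimate for poly-segments]
\label{prop:poly}
Let $\sigma$ be a poly-segment in $U$ with vertices $p_0,\dots,p_n$, length $l$, and $r=\ell(p_0,p_n)<D_K$. Then
\[
\Theta(r,l)\leq\kappa^*(\sigma).
\]
If equality holds, then any vertex with a non-zero angle divides $\sigma$ into two parts of length $l/2$.
\end{proposition}

\begin{proof}
For $n=1$ both sides vanish, so let $n\geq2$. For $1\leq i\leq n-1$, let $b_i$ be the length of $\sigma$ from $p_i$ to $p_n$, and set
\begin{align*}
a_i&:=\ell(p_0,p_i), & \theta_i&:=\ma_{p_i}(p_{i-1},p_{i+1}),\\
\psi_i^-&:=\tma_{p_i}(p_0,p_{i-1}), & \psi_i^+&:=\tma_{p_i}(p_0,p_{i+1}).
\end{align*}
The reverse triangle inequality gives $l\leq a_i+b_i\leq r$. Let $\omega_i$ be the function that Lemma \ref{lem:hinge} associates with $a_i$, $b_i$ and $l$. By Lemmas \ref{lem:hinge} and \ref{lem:turn},
\begin{equation}
\label{eq:step}
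\omega_i(\psi_i^+)-\omega_i(\psi_i^-)\leq\max\{\psi_i^+-\psi_i^-,0\}\leq\theta_i.
\end{equation}

We claim that the left-hand sides telescope. For $i\leq n-2$, take the comparison triangle $\Delta(\bar p_0,\bar p_i,\bar p_{i+1})$ and prolong $[\bar p_i,\bar p_{i+1}]$ to the future by a small length $u>0$, up to a point $w$. Computing $S(\ell(\bar p_0,w))$ from \eqref{eq:loc}, once at $\bar p_i$ and once at $\bar p_{i+1}$, we find
\[
H\bigl(a_i,\ell(p_i,p_{i+1})+u,\psi_i^+\bigr)=H\bigl(a_{i+1},u,\psi_{i+1}^-\bigr).
\]
Both sides are analytic in $u$, so they agree for all $u\in\R$, regardless of size bounds. The choice $u=b_{i+1}$ gives $\omega_i(\psi_i^+)=\omega_{i+1}(\psi_{i+1}^-)$, as claimed.

At the first vertex, $a_1+b_1=l$ and $\psi_1^-=0$, so $\omega_1(\psi_1^-)=0$. At the last one, \eqref{eq:loc} gives $H(a_{n-1},b_{n-1},\psi_{n-1}^+)=S(r)$, so $\omega_{n-1}(\psi_{n-1}^+)=\Theta(r,l)$. Therefore
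\begin{equation}
\label{eq:sum}
\Theta(r,l)=\sum_{i=1}^{n-1}\bigl(\omega_i(\psi_i^+)-\omega_i(\psi_i^-)\bigr)\leq\sum_{i=1}^{n-1}\theta_i=\kappa^*(\sigma).
\end{equation}
Equality here forces equality throughout \eqref{eq:step} for every $i$. If $\theta_i>0$, Lemma \ref{lem:hinge} then gives $b_i=l/2$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\sigma_k$ as in Lemma \ref{lem:inscribed}(i). These poly-segments run from $x$ to $y$, so Proposition \ref{prop:poly} gives
\[
S(r)\leq\cosh^2\bigl(\kappa^*(\sigma_k)/2\bigr)\,S\bigl(L(\sigma_k)\bigr).
\]
Letting $k\to\infty$, we obtain \eqref{eq:mainS}, and hence \eqref{eq:main}.

Suppose that $\gamma$ is a poly-segment of length $l$ for which equality holds, that is, $\kappa=\Theta(r,l)$. If $\kappa=0$, then $l=r$ and $\gamma$ is a geodesic. Let $\kappa>0$. By Proposition \ref{prop:poly} and Lemma \ref{lem:inscribed}(ii),
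\[
\kappa=\Theta(r,l)\leq\kappa^*(\gamma)\leq\kappa.
\]
Hence exactly one vertex $m$ has a non-zero angle, and it divides $\gamma$ into two parts of length $l/2$. Each part has total rotation zero, so it is a segment, again by Proposition \ref{prop:poly}.

The comparison triangle $\Delta(\bar x,\bar m,\bar y)$ therefore has sides $l/2$, $l/2$ and $r$. By \eqref{eq:Theta} and Lemma \ref{lem:inscribed}, its two short sides form an isosceles bi-segment of total curvature $\Theta(r,l)=\kappa$. The map $\bar p\mapsto p$ takes this bi-segment onto $\gamma$ and preserves the length of every sub-arc.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. We close with two consequences of the argument. The first is \cite[Proposition 4.5]{ERX26}.

\begin{corollary}[Rectifiability]
\label{cor:rect}
In the situation of Theorem \ref{thm:main}, every non-trivial sub-arc of $\gamma$ has positive length.
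\end{corollary}

\begin{proof}
A poly-segment inscribed in a sub-arc extends to one inscribed in $\gamma$, with the same mesh-size and no smaller total rotation. So the sub-arc has finite total curvature, and \eqref{eq:main} applies to it.
\end{proof}

For curves other than poly-segments, \cite[Remark 4.7]{ERX26} gives only an asymptotic form of rigidity. Formula \eqref{eq:derivative} yields the full statement.

\begin{proposition}[Rigidity for arbitrary curves]
The description of the equality case in Theorem \ref{thm:main} holds for all timelike curves $\gamma\colon[0,1]\to U$.
\end{proposition}

\begin{proof}
Assume that equality holds in \eqref{eq:main}. It suffices to show that $\gamma$ is a poly-segment. The function $t\mapsto L(\gamma|_{[0,t]})$ is strictly increasing by Corollary \ref{cor:rect}, and continuous because $L(\gamma|_{[s,t]})\leq\ell(\gamma(s),\gamma(t))$. Let $t_*$ be the parameter where it equals $L(\gamma)/2$. Let $\eta$ be either $\gamma|_{[0,t]}$ with $0<t<t_*$, or $\gamma|_{[t,1]}$ with $t_*<t<1$. We show that $\eta$ is a segment. Letting $t\to t_*$ then shows that both halves of $\gamma$ are segments.

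Take $\sigma_k$ as in Lemma \ref{lem:inscribed}(i), with $\gamma(t)$ as a vertex. Put $l_k=L(\sigma_k)$, and let $\eta_k$ be the part of $\sigma_k$ inscribed in $\eta$. Each of the two parts of $\sigma_k$ is at least as long as the corresponding part of $\gamma$, so $L(\eta_k)\to L(\eta)<L(\gamma)/2$. Apply the notation from the proof of Proposition \ref{prop:poly} to $\sigma_k$. There is $\delta\in(0,r)$ such that, for large $k$, we have $\kappa^*(\sigma_k)\leq\kappa+1$ and every interior vertex $p_i$ of $\eta_k$ satisfies
\[
2\delta\leq|2b_i-l_k|\leq|a_i-b_i|+(a_i+b_i-l_k).
\]
At such a vertex, one of the two numerators in \eqref{eq:derivative} is therefore at least
\[
c:=\min_{0\leq u\leq r-\delta}\bigl(S(u+\delta)-S(u)\bigr)>0.
\]
The partial sums in \eqref{eq:sum} show that $\omega_i(\psi_i^+)\leq\kappa+1$. So for $0<\psi\leq\psi_i^+$, both denominators in \eqref{eq:derivative} are at most $C:=S(r)\cosh^2((\kappa+1)/2)$, and $\omega_i'(\psi)\leq\sqrt{1-c/C}=:1-\varepsilon$. Hence \eqref{eq:sum} improves to
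\[
\Theta(r,l_k)\leq\kappa^*(\sigma_k)-\varepsilon\,\kappa^*(\eta_k),
\]
with $\varepsilon>0$ independent of $k$. The left-hand side tends to $\kappa$, while $\limsup_k\kappa^*(\sigma_k)\leq\kappa$. Thus $\kappa^*(\eta_k)\to0$. Applying Proposition \ref{prop:poly} to $\eta_k$ and letting $k\to\infty$, we conclude that $L(\eta)$ equals the time separation of the endpoints of $\eta$.
\end{proof}

\begin{remark}[Sharpness]
By \eqref{eq:Theta} and Lemma \ref{lem:inscribed}, the isosceles bi-segments in $\lm$ attain equality in \eqref{eq:main} for every $r\in(0,D_K)$ and every $\kappa\geq0$.
\end{remark}

\end{document}
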